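# Novikov descent beyond finite projective modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that finite projective modules descend from the Novikov ring of a commutative ring $A$ to $A$. We prove descent, over every associative ring, for projective modules of arbitrary rank, for finitely presented modules, and for perfect and pseudo-coherent complexes. We also prove descent for all Banach modules. If $A$ is noetherian, all modules and the whole unbounded derived category descend. For general $A$ we give non-effective descent data on a cyclic module and on a flat module. As an application, we identify the perfect complexes on $\operatorname{Spd}(A,A^+)$ for every uniform perfect Huber pair and for every integral perfectoid ring.

## 1. Introduction

Let $A$ be an associative unital ring and $\Gamma\subseteq\mathbb R$ an additive submonoid. Let
$$R^n=A((t_0^\Gamma,\dots,t_n^\Gamma))$$
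be the ring of series $\sum_{d\in\Gamma^{n+1}}a_dt^d$ in central variables such that $\{d: a_d\ne0,\ s\cdot d<C\}$ is finite for all $s\in\mathbb R_{>0}^{n+1}$ and $C\in\mathbb R$. These rings form a cosimplicial ring $R^\bullet$, in which $\alpha\colon[n]\to[n']$ acts by $t_i\mapsto t_{\alpha(i)}$.

Let $\mathcal C$ be a functor from rings to categories or $\infty$-categories. We say that $\mathcal C$ *descends* if
$$\mathcal C(A)\longrightarrow\lim_{[n]\in\Delta}\mathcal C(R^n)$$
is an equivalence. For ordinary categories of modules, the limit is the usual category of $R^0$-modules with an isomorphism over $R^1$ satisfying the cocycle condition over $R^2$.

The main theorem of Kim [Kim, Theorem 1.1] says that finite projective modules descend when $A$ is commutative. We prove the following.

**Theorem A.** *Let $A$ be any associative ring and $\Gamma\subseteq\mathbb R$ any submonoid.*

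1. *Each of the following descends:*
   - *(a) projective modules, of arbitrary rank;*
   - *(b) finitely presented modules;*
   - *(c) pseudo-coherent complexes, perfect complexes, and perfect complexes with Tor-amplitude in a given interval.*
2. *If $A$ is left noetherian, then the category of all modules descends, and so does the unbounded derived $\infty$-category:* $D(A)\simeq\lim_\Delta D(R^\bullet)$.
3. *If $\Gamma$ is a nonzero group, then $N\mapsto N((t^\Gamma))$ is an equivalence from the category of all $A$-modules to the category of Banach descent data (defined in §3.4).*
4. *Suppose that $\Gamma\cap(-\Gamma)\neq0$ and $A=\prod_{\mathbb N}\mathbb F_p$. Then there are non-effective descent data on a cyclic module and on a flat module of projective dimension one. Both assertions of (2) fail for this $A$.*

So in (1), "finitely presented" cannot be weakened to "finitely generated", and "projective" cannot be weakened to "flat". In (2), "noetherian" cannot be weakened to "coherent". The condition on $\Gamma$ in (4) is necessary, by Lemma 3.1.

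For the geometric application, let $(A,A^+)$ be a complete Huber pair in which the prime $p$ is topologically nilpotent. An affinoid perfectoid space over $\operatorname{Spd}(A,A^+)$ amounts to a perfectoid Tate pair $(S,S^+)$ with a continuous map from $(A,A^+)$. Perfect complexes on this v-sheaf, for the untilted structure sheaf, form the $\infty$-category
$$\operatorname{Perf}(\operatorname{Spd}(A,A^+))=\lim_{(A,A^+)\to(S,S^+)}\operatorname{Perf}(S).$$

**Theorem B.** *Suppose that one of the following holds.*

- *(i) $A$ is a perfect $\mathbb F_p$-algebra and $A^\circ$ is bounded; $A^+$ is arbitrary.*
- *(ii) $A=A^+$ is an integral perfectoid ring with the $p$-adic topology.*

*Then $\operatorname{Perf}(A)\to\operatorname{Perf}(\operatorname{Spd}(A,A^+))$ is a symmetric monoidal equivalence which preserves and reflects Tor-amplitude. In particular, $\operatorname{Spec}A$ and $\operatorname{Spd}(A,A^+)$ have the same vector bundles and the same finite étale covers.*

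Kim [Kim, Theorem 1.4] proved the last sentence when $A=A^+$ is discrete and perfect. Theorem B extends that case to perfect complexes. It also covers, for example, $\operatorname{Spd}(\mathbb F_p[x^{1/p^\infty}],\mathbb F_p)$, $\operatorname{Spd}\mathbb F_p[[x^{1/p^\infty},y^{1/p^\infty}]]$ and $\operatorname{Spd}\mathcal O_{\mathbb C_p}$.

### Previous work

To my knowledge, Kim's theorem is the best previous effectivity result for the diagram $R^\bullet$ with general coefficients. The closest later work is by Hauck [Hau, §2]. He studies the quotient $\mathcal N/\mathbb R_{>0}$ of the Clausen–Scholze stack of norms, which is presented by a solid analogue of $R^\bullet$ with $A=\mathbb Z$ and $\Gamma=\mathbb Z$. He proves that pullback to this stack is fully faithful over any base, and that $\operatorname{Perf}(\mathcal N_{|p|<1}/\mathbb R_{>0})\simeq\operatorname{Perf}(\mathbb Z_p)$.

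There are several neighbouring results for other descent problems.

- On perfectoid spaces, v-descent is known for vector bundles [KL, SW] and for perfect complexes [ALB; LNRZ, Appendix C].
- Perfect complexes satisfy schematic v-descent on perfect rings [BS] and $p$-complete arc-descent on integral perfectoid rings [Ito].
- Pseudo-coherent complexes satisfy faithfully flat descent in rigid geometry [Mat].
- Comparison theorems over $\operatorname{Spd}A$ for bundles on the spaces $\mathcal Y$ and on the Fargues–Fontaine curve are due to Anschütz, Pappas–Rapoport, Güthge and Gleason–Ivanov–Zillinger; see [Güt; GIZ, §1].

The new content here is the effectivity in Theorems A and B, together with the counterexamples. The proofs use neither Kim's theorem nor his isocrystals. They rest on the observation that every coefficient of a descent datum is an invariant element, and that each element is the convergent sum of its coefficients, weighted by powers of $t$.

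Two ingredients are borrowed. Contraction by the constant term is the classical argument for split descent, and it is also used in [Hau], as is the torus in §4. Comparing different weights on the two variables appears in the proof of [Kim, Proposition 4.4].

### Conventions

Modules are left modules. Complexes are graded homologically, with homology groups $\pi_j$. A complex is *pseudo-coherent* if it is represented by a complex of finite projective modules that vanishes in sufficiently negative degrees.

We use these standard facts [HA, §7.2.4]. Pseudo-coherent complexes are closed under cones, and their lowest homology group is finitely presented. A complex is perfect if and only if it is pseudo-coherent and has finite Tor-amplitude. Perfect complexes of Tor-amplitude $[0,0]$ are the finite projective modules.

An *order function* on a ring is a map $v$ to $\mathbb R\cup\{\infty\}$ such that $v^{-1}(\infty)=\{0\}$, $v(1)\ge 0$, and
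$$v(x-y)\ge\min(v(x),v(y)),\qquad v(xy)\ge v(x)+v(y).$$
It is *power-multiplicative* if $v(x^k)=kv(x)$ for all $k\geq1$. We extend $v$ to vectors and matrices by taking the minimum over the entries.

## 2. A general descent theorem

In this section, $A=R^{-1}\to R^\bullet$ is any augmented cosimplicial ring. Put $R=R^0$. Write $\delta^i\colon R^n\to R^{n+1}$, for $0\le i\le n+1$, for the cofaces, and $\iota=\delta^{n+1}$ for the last one. Write $\sigma\colon R^1\to R$ for the codegeneracy.

**Definition.** An *expansion* consists of a set $\Gamma$ with a distinguished element $0$, elements $t^d\in R$, and additive maps $c_d\colon R^{n+1}\to R^n$, for $d\in\Gamma$ and $n\ge-1$, such that:

- **(E1)** Each $c_d$ is a map of $R^n$-bimodules via $\iota$, and $c_0(1)=1$.
- **(E2)** $c_d\delta^i=\delta^ic_d$ on $R^{n+1}$, for $0\le i\le n+1$.
- **(E3)** $R$ is complete for an order function $v$, and $\sigma(g)=\sum_d t^dc_d(g)$ for every $g\in R^1$. The sum is the limit of its finite partial sums.

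The Novikov rings have an expansion. Take $c_d$ to be the coefficient of $t_{n+1}^d$, and $v$ to be the least exponent of a series.

**Theorem 2.1.** *If $A\to R^\bullet$ has an expansion, then the categories in Theorem A(1)(b) and (c) descend.*

We view a descent datum as a cosimplicial $R^\bullet$-module $M^\bullet$ for which all the maps $R^{n'}\otimes_{R^n}M^n\to M^{n'}$ are isomorphisms. The tensor products are ordinary for modules and derived for complexes. For modules, call $m\in M^0$ *invariant* if $\delta^0m=\delta^1m$.

Write $F(N)=R^\bullet\otimes_AN$. The right adjoint of $F$ takes invariants in the case of modules, and is $\operatorname{Tot}=\lim_\Delta$ in the case of complexes.

For any descent datum and $n\geq0$, define
$$c_d\colon M^{n+1}\simeq R^{n+1}\otimes_{\iota,R^n}M^n\xrightarrow{\ c_d\otimes1\ }M^n,\qquad P_d=c_d\delta^0\colon M^0\to M^0.$$

**Lemma 2.2.**

1. *For a descent datum of modules, every $P_d(m)$ is invariant.*
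2. *For a descent datum of complexes, $\pi_j\operatorname{Tot}M^\bullet=\ker(\delta^0-\delta^1\colon\pi_jM^0\to\pi_jM^1)$.*
3. *$F$ is fully faithful on all modules and on $D(A)$.*

*Proof.* We have $c_0\iota=\mathrm{id}$ on $M^n$. For $n\ge0$ and $0\le i\le n+1$, consider the square
$$\begin{array}{ccc}M^{n+1}&\xrightarrow{\ \delta^i\ }&M^{n+2}\\ {\scriptstyle c_d}\downarrow&&\downarrow{\scriptstyle c_d}\\ M^n&\xrightarrow{\ \delta^i\ }&M^{n+1}.\end{array}$$
Since $\delta^i\iota=\iota\delta^i$, the corresponding square for $R^\bullet$ is a square of right $R^n$-modules. It commutes by (E2). The displayed square is its tensor product with $M^n$, so it commutes too.

Taking $n=0$ gives $\delta^iP_dm=c_d\delta^i\delta^0m$ for $i=0,1$. As $\delta^1\delta^0=\delta^0\delta^0$, this proves (1).

Let $V^\bullet$ be $M^\bullet$ in the case of modules, and $\pi_jM^\bullet$ in the case of complexes. With $\partial=\sum(-1)^i\delta^i$, we get
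$$c_0\partial-\partial c_0=(-1)^{n+1}\mathrm{id}\quad\text{on }V^n,\ n\ge1.$$
So $H^n(V^\bullet)=0$ for $n\ge1$. The Bousfield–Kan spectral sequence is therefore concentrated in one column at $E_2$, and so converges completely. This gives (2); see also the dual of [HA, Corollary 1.2.4.12].

If $M^\bullet=F(N)$, put $M^{-1}=N$. The identity $c_0\iota=\mathrm{id}$ and the square then hold for $n=-1$ as well, so the augmented complex $0\to V^{-1}\to V^0\to\cdots$ is exact. Hence the unit of the adjunction is an isomorphism, which proves (3). ∎

We record a formula for descent data of modules. If $\delta^0m=\sum_jg_j\,\delta^1m_j$ with $g_j\in R^1$ and $m_j\in M^0$, then applying $c_d$ and $\sigma$ gives
$$P_dm=\sum_jc_d(g_j)m_j,\qquad m=\sum_j\sigma(g_j)m_j.\tag{2.1}$$

**Lemma 2.3.** *Let $M^\bullet$ be a descent datum of modules. Let $y_1,\dots,y_k\in M^0$ satisfy $\delta^0y_i\in\sum_jR^1\delta^1y_j$ for all $i$. Then $K=\sum_jRy_j$ is generated by finitely many invariant elements. In particular, this holds for $K=M^0$ when $M^0$ is finitely generated.*

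*Proof.* Let $y$ be the column vector $(y_j)$, and write $\delta^0y=g\,\delta^1y$ for a square matrix $g$ over $R^1$. By (E3), there is a finite set $T\subseteq\Gamma$ such that
$$E=\sigma(g)-\sum_{d\in T}t^dc_d(g)$$
has $v(E)>0$. By (2.1), the invariant elements $P_dy_j$ lie in $K$, and
$$\sum_{d\in T}t^dP_dy=(1-E)y.$$
The matrix $1-E$ is invertible because $R$ is complete. So the $P_dy_j$ with $d\in T$ generate $K$. ∎

*Proof of Theorem 2.1.* By Lemma 2.2, only effectivity remains.

*Finitely presented modules.* Suppose $M^0$ is finitely presented. By Lemma 2.3 there is a surjection $F(A^{\oplus r})\to M^\bullet$. Let $K^\bullet$ be its termwise kernel. Then $K^0$ is finitely generated, and right exactness of base change gives
$$R^1\delta^0K^0=K^1=R^1\delta^1K^0.$$
Apply Lemma 2.3 inside $F(A^{\oplus r})$. It shows that $K^0$ is generated by finitely many elements $x_i\in A^{\oplus r}$. Hence $M^\bullet\cong F(A^{\oplus r}/\sum Ax_i)$.

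*Pseudo-coherent complexes.* After a shift, assume that $\pi_jM^0=0$ for $j<0$. We construct maps $0=N_0\to N_1\to\cdots$ in $D(A)$, and compatible maps $F(N_k)\to M^\bullet$ with cofibres $C_k^\bullet$, such that:

- the cofibre of $N_k\to N_{k+1}$ is $A^{\oplus r_k}[k]$, with $r_k$ finite;
- $\pi_jC_k^0=0$ for $j<k$.

Suppose $N_k$ has been constructed. The complex $C_k^0$ is pseudo-coherent, and lowest homology commutes with base change. So $\pi_kC_k^\bullet$ is a descent datum of finitely generated modules. By Lemma 2.3 it has finitely many invariant generators, and by Lemma 2.2(2) these lift to $\pi_k\operatorname{Tot}C_k^\bullet$.

We obtain a map $F(A^{\oplus r_k}[k])\to C_k^\bullet$ that is surjective on $\pi_k$. Let $C_{k+1}^\bullet$ be its cofibre. The fibre of $M^\bullet\to C_{k+1}^\bullet$ is an extension of $F(A^{\oplus r_k}[k])$ by $F(N_k)$. Since $F$ is exact and fully faithful, this fibre is $F(N_{k+1})$ for an extension $N_{k+1}$ of the required form.

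Now $N=\operatorname{colim}N_k$ is pseudo-coherent. Moreover $F(N)\simeq M^\bullet$, because $\operatorname{colim}C_k^\bullet=0$.

*Tor-amplitude.* Let $L$ be a right $A$-module, and let $L'=L\otimes_AR$ be the ordinary tensor product. By (E1), $L$ is a retract of $L'$ as a right $A$-module. So $L\otimes^{\mathbf L}_AN$ is a retract of
$$L'\otimes^{\mathbf L}_AN=L'\otimes^{\mathbf L}_R(R\otimes^{\mathbf L}_AN).$$
Thus if $R\otimes^{\mathbf L}_AN$ has Tor-amplitude in $[a,b]$, so does $N$. Together with the pseudo-coherent case, this proves the assertions about perfect complexes. ∎

## 3. Proof of Theorem A

We return to the Novikov rings. Theorem 2.1 gives parts (1)(b) and (1)(c).

In $R^1$, write $t=t_0$ and $u=t_1$, so that $\delta^1r=r(t)$ and $\delta^0r=r(u)$ for $r\in R$. For $s>0$, define an order function on $R^1$ by
$$v_s\Big(\sum a_{d,e}t^du^e\Big)=\min\{d+se:a_{d,e}\ne0\}.$$

### 3.1. Reduction to groups

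**Lemma 3.1.** *Let $G=\Gamma\cap(-\Gamma)$. For every functor $\mathcal C$, the inclusion $R_G^\bullet\subseteq R_\Gamma^\bullet$ induces an equivalence $\lim\mathcal C(R_G^\bullet)\simeq\lim\mathcal C(R_\Gamma^\bullet)$. In particular, every functor descends if $G=0$.*

*Proof.* A sum of elements of $\Gamma$ lies in $G$ if and only if every summand does. For $\beta\colon[n]\to[1]$, let $h_\beta\colon R^n_\Gamma\to R^n_\Gamma$ delete each monomial $t^d$ having $d_i\notin G$ for some $i\in\beta^{-1}(1)$. The first sentence shows that $h_\beta$ is a ring homomorphism, and that $h_\beta\alpha_*=\alpha_*h_{\beta\alpha}$ for every map $\alpha$ in $\Delta$ with target $[n]$.

Thus $h$ is a cosimplicial homotopy from the identity to a retraction onto $R_G^\bullet$. Functors preserve such homotopies, and homotopic maps induce equivalent maps on limits [HA, §7.2.1]. ∎

In §§3.2 and 3.3 we may therefore assume that $\Gamma$ is a group.

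### 3.2. Projective modules: part (1)(a)

Let $M^\bullet$ be a descent datum with $M=M^0$ projective, and let $N$ be its module of invariants. We show that $N$ is projective and that $R\otimes_AN\to M$ is bijective.

Regard $M$ as a direct summand of a free module $R^{(J)}$, with coordinates $\lambda_j$. Let $m_j\in M$ be the projections of the basis vectors, so that $m=\sum_j\lambda_j(m)m_j$. Base change along $\delta^1$ makes $M^1$ a direct summand of $(R^1)^{(J)}$, compatibly with $c_d$ and $\sigma$. Hence, coordinatewise,
$$\delta^0m=\sum_du^d\,\delta^1(P_dm),\qquad m=\sum_dt^dP_dm.\tag{3.1}$$
For a finite set $T\subseteq J$, let $N_T$ consist of the invariants whose coordinates vanish outside $T$.

*Step 1: there is a constant $C_T$ with $|v(x)|\le C_T$ for all nonzero $x\in N_T$.*

We have $\delta^1x=\delta^0x=\sum_{j\in T}\delta^0(\lambda_jx)\,\delta^0m_j$. Therefore
$$v(x)\ge s\,v(x)+\min_{j\in T}v_s(\delta^0m_j)\qquad\text{for all }s>0.$$
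Taking $s=2$ bounds $v(x)$ from above. Taking $s=1/2$ bounds it from below.

*Step 2: for each $m\in M$, all the $P_dm$ lie in a single $N_T$, and $\{d\le C:P_dm\ne0\}$ is finite for every $C$.*

Take $T$ to be the set of indices where $\delta^0m$ has a nonzero coordinate. By the definition of $R^1$, only finitely many $d$ satisfy $v(P_dm)+d\le C+C_T$. Now apply the upper bound of Step 1.

*Step 3: $N$ is projective.*

Let $\Omega=\{(j,d):P_dm_j\ne0\}$. For $\omega=(j,d)\in\Omega$, put $n_\omega=P_dm_j\in N$. Let $\mu_\omega\colon N\to A$ be the $A$-linear map sending $x$ to the coefficient of $t^{-d}$ in $\lambda_j(x)$.

If $x\in N_T$ and $\mu_\omega(x)\ne0$, then $j\in T$ and $d\le -v(x)\le C_T$. By Step 2, such $\omega$ lie in a finite set $\Omega_T$ depending only on $T$. Taking the coefficient of $u^0$ in the identity of Step 1 gives
$$x=\sum_\omega\mu_\omega(x)n_\omega.\tag{3.2}$$
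So $N$ is projective, by the dual basis lemma.

*Step 4: $R\otimes_AN\to M$ is bijective.*

For $m\in M$, put $r_\omega(m)=\sum_d\mu_\omega(P_dm)t^d$. By Steps 2 and 3, this lies in $R$ and vanishes for all but finitely many $\omega$. Define an additive map
$$\Psi\colon M\to R\otimes_AN,\qquad\Psi(m)=\sum_\omega r_\omega(m)\otimes n_\omega.$$
By (3.1) and (3.2), $\Psi(m)$ maps to $m$.

Conversely, let $r=\sum a_dt^d\in R$ and $x\in N$. Then $P_d(rx)=a_dx$, so $r_\omega(rx)=r\mu_\omega(x)$, and $\Psi(rx)=r\otimes x$. Thus $\Psi$ is a two-sided inverse. ∎

### 3.3. Noetherian rings: part (2)

Assume that $A$ is left noetherian. The next lemma is a form of Hilbert's basis argument.

**Lemma 3.2.** *Let $K\subseteq R^{\oplus k}$ be a submodule with closure $\overline K$. There are $x_1,\dots,x_l\in K$ such that every $y\in\overline K$ can be written as $\sum r_ix_i$ with $v(r_i)\ge v(y)$. In particular, $K$ is closed.*

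*Proof.* The constant coefficients of the elements $y\in K$ with $v(y)\ge0$ form a submodule $L\subseteq A^{\oplus k}$. Using $\overline K$ in place of $K$ gives the same $L$. Choose $x_i\in K$ with $v(x_i)\ge0$ whose constant coefficients $\ell_i$ generate $L$. Choose $\varepsilon>0$ with $v(x_i-\ell_i)\ge\varepsilon$ for all $i$.

Let $0\ne y\in\overline K$ and $d=v(y)$. Since $t^{-d}y\in\overline K$, the leading coefficient of $y$ has the form $\sum a_i\ell_i$. Subtracting $\sum a_it^dx_i$ removes the leading term, and changes no other term of exponent less than $d+\varepsilon$. So finitely many such steps raise the order to at least $d+\varepsilon$. Iterating and using completeness gives the $r_i$. ∎

**Lemma 3.3.** *$R^n$ is flat as a right $R$-module via each map $t\mapsto t_i$.*

*Proof.* By symmetry take $i=0$, and put $t'=(t_1,\dots,t_n)$. Then $R^n$ consists of the series $\sum_{e\in\Gamma^n}g_e\,t'^e$ with $g_e\in R$, such that $v(g_e)+s\cdot e\to\infty$ for all $s\in\mathbb R^n_{>0}$.

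Suppose $\sum_jg_jr_j=0$, with $g_j\in R^n$ and $r_j\in R$. Apply Lemma 3.2 to $K=\{(y_j):\sum y_jr_j=0\}$. Each coefficient vector $(g_{j,e})_j$ lies in $K$. So it equals $\sum_ih_{i,e}x_i$ with $v(h_{i,e})\ge\min_jv(g_{j,e})$. Then $h_i=\sum_eh_{i,e}t'^e$ lies in $R^n$, and $(g_j)_j=\sum_ih_ix_i$. This is the equational criterion for flatness. ∎

We claim that every descent datum of modules is generated by its invariants. Given $m\in M^0$, write $\delta^0m=\sum_{j=1}^kg_j\delta^1m_j$, and put $g=(g_j)$. Let $K\subseteq R^{\oplus k}$ be the submodule generated by all the $c_d(g)$. By (E3) and Lemma 3.2, $\sigma(g)\in\overline K=K$. By (2.1), $m$ is therefore a finite $R$-linear combination of the $P_dm$. This proves the claim.

So the counit $F(N)\to M^\bullet$ is surjective, where $N$ is the module of invariants. Its kernel is a descent datum by Lemma 3.3, since the base change condition need only be checked on the maps $[0]\to[n]$. The kernel has no nonzero invariants, by Lemma 2.2(3). By the claim it is zero. Hence all modules descend.

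For a descent datum of complexes, let $C^\bullet$ be the cofibre of the counit. Then $\operatorname{Tot}C^\bullet=0$ by Lemma 2.2(3). Each $\pi_jC^\bullet$ is a descent datum of modules, by Lemma 3.3. It has no nonzero invariants, by Lemma 2.2(2). By the claim, $C^\bullet=0$. ∎

### 3.4. Banach modules: part (3)

Let $\Gamma$ be a nonzero group and $A$ any ring. A *Banach module* is an $R$-module $M$ that is complete for a function $v\colon M\to\mathbb R\cup\{\infty\}$ with $v^{-1}(\infty)=\{0\}$ and
$$v(m-m')\ge\min(v(m),v(m')),\qquad v(rm)\ge v(r)+v(m).$$

Let $\rho_i\colon[0]\to[n]$ be the $i$-th vertex. The completed base change $\rho_i^*M$ is the $R^n$-module of series $\sum_et^em_e$ in the variables $t_j$, $j\ne i$, with $m_e\in M$, such that
$$s_iv(m_e)+\sum_{j\ne i}s_je_j\to\infty\qquad\text{for all }s\in\mathbb R_{>0}^{n+1}.$$
For each $s$, take the minimum of this expression over $e$. These functions define the topology of $\rho_i^*M$. The case $M=R$ gives the topology of $R^n$.

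A *Banach descent datum* is a cosimplicial topological $R^\bullet$-module $M^\bullet$ such that $M=M^0$ is a Banach module and each $\rho_i\colon M\to M^n$ extends to an isomorphism of topological $R^n$-modules $\rho_i^*M\cong M^n$. Morphisms are continuous cosimplicial $R^\bullet$-linear maps.

For an $A$-module $N$, the modules $N((t_0^\Gamma,\dots,t_n^\Gamma))$ of Novikov series with coefficients in $N$ form such a datum. Its invariants are $N$, and they generate a dense submodule in each degree. So this construction is fully faithful.

Conversely, let $M^\bullet$ be a Banach descent datum with invariants $N$. Define continuous maps $P_d\colon M\to M$ by $\delta^0m=\sum_du^d\delta^1(P_dm)$. Applying $\sigma$ gives $m=\sum_dt^dP_dm$.

In $M^2$ we have $\rho_jm=\sum_dt_j^d\rho_i(P_dm)$ for $i<j$. Therefore
$$\sum_dt_2^d\,\rho_0(P_dm)=\rho_2m=\sum_dt_2^d\sum_et_1^e\,\rho_0(P_eP_dm).$$
Comparing coefficients in $\rho_0^*M$ shows that $P_dm\in N$.

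On $M^1=\rho_0^*M$, write $v_s$ for the function with weights $(1,s)$. By continuity, for each $s>0$ there is a $b$ such that $v(m)\ge b$ implies $v_s(\delta^0m)\ge0$. Fix $0<\gamma\in\Gamma$. Multiplying any $m\neq0$ by a suitable power of $t^\gamma$ moves its order into $[b,b+\gamma)$. This gives
$$v_s(\delta^0m)\ge s\,v(m)-s(b+\gamma).$$
For $x\in N$, the left side is $v(x)$. Taking $s=2$ and $s=1/2$, we find a constant $C$ with $|v(x)|\le C$ for all nonzero $x\in N$.

The lower bound shows that summation defines a continuous $R$-linear map $\Phi\colon N((t^\Gamma))\to M$. The upper bound, together with $v(P_dm)+d\to\infty$, shows that the formal series $\sum_dP_d(m)t^d$ lies in $N((t^\Gamma))$. Its order is at least $v_1(\delta^0m)-C$, so it depends continuously on $m$.

These two maps are inverse to each other, since $m=\sum_d t^dP_dm$ and $P_d\Phi(\sum_ex_et^e)=x_d$. Completed base change of $\Phi$ gives isomorphisms in all cosimplicial degrees. They commute with the cosimplicial maps on $N$, and hence everywhere by linearity and density. ∎

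### 3.5. Counterexamples: part (4)

Choose $\gamma>0$ with $\pm\gamma\in\Gamma$. Let $e_1,e_2,\dots$ be the coordinate idempotents of $A=\prod_{\mathbb N}\mathbb F_p$, and let $J$ be the ideal they generate. For $i\ge1$, put $\phi_i(k)=\gamma\lfloor k^{1/i}\rfloor$ and
$$f_i(t)=\sum_ke_kt^{\phi_i(k)},\qquad g_i(t,u)=\sum_ke_kt^{\phi_i(k)}u^{-\phi_{i+1}(k)}.$$
For all $s,s'>0$, we have $s\phi_i(k)-s'\phi_{i+1}(k)\to\infty$ as $k\to\infty$. So $f_i\in R$ and $g_i\in R^1$. For all indices $a,b$, equal or not,
$$f_i(t_a)=g_i(t_a,t_b)\,f_{i+1}(t_b).$$
Consequently $I^n=\bigcup_if_i(t_a)R^n$ is an increasing union, and it does not depend on $a$.

The ring $R^n$ embeds in $\prod_k\mathbb F_p((t_0^\Gamma,\dots,t_n^\Gamma))$, where $f_i(t_a)$ is a unit. So $f_i(t_a)$ is a nonzerodivisor. Hence $I=I^0$ is the union of a sequence of free modules of rank one, and $R^n\otimes_RI=I^n$ via each vertex. It follows that $I^\bullet$ and $R^\bullet/I^\bullet$ are descent data, and that $I$ is flat of projective dimension at most one.

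All coefficients of elements of $I$ lie in $J$, so $I\cap A\subseteq J$. Every element of $RJ$ is killed by almost all the $e_k$, so $f_1\notin RJ$. Thus $I$ is not generated by its invariants $I\cap A$, and $I^\bullet$ is not effective. By part (1)(a), $I$ is not projective.

Since $I$ is flat, $I^\bullet$ is also a descent datum of complexes. Its totalization is $I\cap A$ in degree zero, by Lemma 2.2(2). So it is not effective in the derived sense either.

Finally, suppose that $R^\bullet/I^\bullet\cong F(N)$. The quotient map comes from a map $A\to N$. This map is surjective, because $F$ is right exact and faithful. Then $I$ is generated by its kernel, an ideal of $A$, which is a contradiction. ∎

## 4. Proof of Theorem B

We prove the conclusion for every complete Huber pair $(A,A^+)$, with $p$ topologically nilpotent, that satisfies two conditions.

- **(P1)** The topology of $A$ is defined by a power-multiplicative order function $v$ with $v\geq0$ on $A^+$.
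- **(P2)** There is a map $A_0\to A^+$ from an integral perfectoid ring such that $A$ is topologically generated, as an $A_0$-algebra, by elements having compatible $p$-power roots.

We use the following facts about an integral perfectoid ring $A_0$. The map $\theta\colon W(A_0^\flat)\to A_0$ is surjective, and some unit multiple of $p$ has compatible $p$-power roots [BMS, §3]. The ring $A_0$ is reduced, and its image in $A_0[1/p]$ contains $x$ whenever it contains $x^p$ [ČS, §2.1].

**Lemma 4.1.** *The pairs in Theorem B satisfy (P1) and (P2).*

*Proof.* For (P2), take $A_0=\mathbb F_p$ in case (i) and $A_0=A$ in case (ii).

In both cases $A^\circ$ is a ring of definition. Let $I=(f_1,\dots,f_r)\subseteq A^\circ$ be an ideal of definition, with $I=(p)$ in case (ii). For $k\ge0$, put
$$\mathrm{Fil}^k=I^k,\qquad \mathrm{Fil}^{-k}=\{a\in A:aI^k\subseteq A^\circ\}.$$
This is an exhaustive, separated, multiplicative filtration. Let $v_0$ be its order function, and put $v(a)=\lim_nv_0(a^n)/n$. By [BGR, §1.3.2], $v$ is power-multiplicative, satisfies the inequalities of an order function, and has $v\ge v_0$. It remains to show, for $k\ge1$, that $v(a)>k+r$ implies $a\in I^k$.

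For such an $a$ and a large power $q$ of $p$, we have
$$a^q\in I^{q(k+r)}\subseteq(f_1^q,\dots,f_r^q)^k.$$
In case (i), $A^\circ$ is perfect, so taking $q$-th roots gives $a\in I^k$.

In case (ii), the facts above give $a=p^kb+c$, with $b\in A$ and $c$ killed by a power of $p$. Also $c^q\in pA$. So $c$ is nilpotent, and hence zero. ∎

The next lemma is a variant of a standard criterion.

**Lemma 4.2.** *Let $S$ be a complete uniform Tate ring in which $p$ is topologically nilpotent, with a pseudo-uniformizer $t$ having compatible $p$-power roots. Let $A_0\to S^\circ$ be a map from an integral perfectoid ring. If $S$ is topologically generated over $A_0$ by elements having compatible $p$-power roots, then $S$ is perfectoid.*

*Proof.* Replacing $t$ by a root, assume that $p\in t^pS^\circ$. The ring $S^\circ$ is $t$-adically complete, hence $p$-adically complete. Put $T=\varprojlim_{x\mapsto x^p}S^\circ$, and let $B$ be the image of $\theta\colon W(T)\to S^\circ$.

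The ring $B$ contains the image of $A_0$. It also contains every element of $S^\circ$ with compatible $p$-power roots. So $B[1/t]$ is dense in $S$. Moreover, for $x\in T$, the condition $x^\sharp\in t^kS^\circ$ implies $x^\sharp\in t^kB$. Applying this to a unit multiple of $p$ from $A_0$ gives $p\in t^pB$.

Every element of $B$ is congruent modulo $pB$ to some $x^\sharp$. It follows that $B\cap tS^\circ=tB$, and hence that $B[1/t]\cap S^\circ=B$. By density, $S^\circ=B+t^pS^\circ$. So every element of $S^\circ/t^p$ has the form $x^\sharp$, and is a $p$-th power. Frobenius $S^\circ/t\to S^\circ/t^p$ is therefore surjective. It is injective because $S^\circ$ is integrally closed in $S$. This is the definition of a perfectoid Tate ring [SW, Definition 6.1.1]. ∎

We work with presheaves on affinoid perfectoid spaces of any characteristic, with the usual cardinality cutoff. For a presheaf $Z$, let $\operatorname{Perf}(Z)$ be the limit of $\operatorname{Perf}(S)$ over all maps $\operatorname{Spa}(S,S^+)\to Z$. This construction takes colimits of presheaves of spaces to limits.

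Let $Y(S,S^+)$ be the set of continuous maps $f\colon(A,A^+)\to(S,S^+)$. We must compute $\operatorname{Perf}(Y)$. Put $\Gamma=\mathbb Z[1/p]$.

**Step 1: presenting $Y$.** A *parameter* in $S$ is a homomorphism $\Gamma\to S^\times$, $d\mapsto t^d$, with $t$ topologically nilpotent. Every perfectoid Tate ring has one [SW, Lemma 6.2.2].

The order functions $v$ as in (P1) are closed under taking the minimum of two. For each such $v$, let $U_v(S,S^+)$ be the set of pairs $(f,t)$, with $f\in Y(S,S^+)$ and $t$ a parameter, such that
$$f(a)t^d\in S^+\quad\text{whenever }v(a)+d>0.$$
Let $Y_v\subseteq Y$ be the image presheaf of $U_v$. It grows as $v$ decreases.

We claim that $Y$ is the filtered union of the $Y_v$. Given $f$, choose a parameter $t$, and put $w(x)=\sup\{d:x\in t^dS^\circ\}$. This is a power-multiplicative order function defining the topology of $S$. If $v$ satisfies (P1), then so does $v'=\min(v,w\circ f)$, because $f$ is continuous. If $v'(a)+d>0$, then $f(a)t^d$ is topologically nilpotent, and so lies in $S^+$. Thus $(f,t)\in U_{v'}(S,S^+)$, which proves the claim.

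The presheaf $Y_v$ is the colimit of the Čech nerve of $U_v\to Y_v$. The $n$-th term of this nerve classifies tuples $(f,t_0,\dots,t_n)$ with each $(f,t_i)$ in $U_v$. For $l\ge1$, let $U^n_{v,l}$ be the subpresheaf where $t_i^l/t_j\in S^+$ for all $i,j$. The Čech nerve is the increasing union of the simplicial presheaves $U^\bullet_{v,l}$. Hence
$$\operatorname{Perf}(Y)=\lim_v\ \lim_l\ \lim_{[n]\in\Delta}\operatorname{Perf}(U^n_{v,l}).\tag{4.1}$$
Fix $v$ and $l$ from now on.

**Step 2: each $U^n_{v,l}$ is affinoid perfectoid.** Let $L^n=A[t_0^\Gamma,\dots,t_n^\Gamma]$. Let $L^{n,+}$ be the integral closure in $L^n$ of the subring generated by

- $A^+$,
- the elements $at_i^d$ with $v(a)+d>0$,
- the elements $t_i^l/t_j$.

Then $t_0\in L^{n,+}$ and $L^n=L^{n,+}[1/t_0]$. Let $S^{n,+}$ be the $t_0$-adic completion of $L^{n,+}$, and put $S^n=S^{n,+}[1/t_0]$.

The subring $S^{n,+}$ is open, bounded and integrally closed, so $S^n$ is uniform. The map $A\to S^n$ is continuous, since $v(a)>k$ implies $a\in t_0^kL^{n,+}$. The image of $L^n$ is dense. So $S^n$ is perfectoid, by (P2) and Lemma 4.2.

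A point of $U^n_{v,l}(S,S^+)$ is the same as a ring map $L^n\to S$ that sends $L^{n,+}$ into $S^+$ and $t_0$ to a topologically nilpotent element. Since $S^+$ is then $t_0$-adically complete, $(S^n,S^{n,+})$ represents $U^n_{v,l}$.

**Step 3: $A\to S^\bullet$ has an expansion.** On $L^0$, consider the Gauss order function
$$\tilde v\Big(\sum a_dt^d\Big)=\min_d\,(v(a_d)+d).$$
It is power-multiplicative. Indeed, let $d$ be the least exponent attaining the minimum. The coefficient of $t^{kd}$ in the $k$-th power is then $a_d^k$ plus terms of strictly larger order.

It follows that $\{\tilde v\ge0\}$ is integrally closed in $L^0$, and so $\{\tilde v>0\}\subseteq L^{0,+}\subseteq\{\tilde v\ge0\}$. As $A$ is complete,
$$S^0=\Big\{\sum_da_dt^d:\ a_d\in A,\ v(a_d)+d\to\infty\Big\}.$$
In particular, the coefficient maps $c_d\colon S^0\to A$ are defined and continuous.

For $n\ge0$, consider the perfectoid torus
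$$S'=S^n\langle z^\Gamma\rangle=\Big\{\sum_db_dz^d:\ b_d\in S^n,\ b_d\to0\Big\}.$$
The tuple $(f,t_0,\dots,t_n,zt_0)$ is a point of $U^{n+1}_{v,l}(S',S'^\circ)$. So it defines a continuous map $\alpha\colon S^{n+1}\to S'$. Define continuous maps $c_d\colon S^{n+1}\to S^n$ by
$$\alpha(g)=\sum_d t_0^d\,c_d(g)\,z^d.$$
On $L^{n+1}$, the map $c_d$ is the coefficient of $t_{n+1}^d$. So (E1) and (E2) hold, by density. For $n=0$, the composite of $\alpha$ with evaluation at $z=1$ is $\sigma$, which gives (E3).

**Step 4: conclusion.** By Theorem 2.1, the functor $\operatorname{Perf}(A)\to\lim_\Delta\operatorname{Perf}(S^\bullet)$ is an equivalence, and it preserves and reflects Tor-amplitude. This holds for all $v$ and $l$. The two outer limits in (4.1) are cofiltered, so $\operatorname{Perf}(A)\to\operatorname{Perf}(Y)$ is an equivalence with the same property. It is symmetric monoidal because it is given by base change.

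Tor-amplitude $[0,0]$ gives the assertion about vector bundles. Finite étale algebras are the commutative algebras in vector bundles whose trace pairing is perfect. A symmetric monoidal equivalence preserves and reflects this condition, which gives the assertion about finite étale covers. ∎
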